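\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ext}{ext}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On Brill--Noether existence for graphs with comparable edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baker's Brill--Noether existence conjecture predicts that every finite graph of genus $g$ has a divisor of degree $g-1$ and rank at least $\lfloor\sqrt g\rfloor-1$. We prove this up to a polylogarithmic factor for every subdivision of a graph of minimum valence at least three in which the edge lengths are comparable. The lengths may be arbitrarily large, and no expansion or regularity is assumed. This class contains Brill--Noether general graphs, so the exponent $1/2$ is optimal. The proof uses no algebraic curves. Its main tool is a B\'ezout inequality, which shows that the electrical potentials on a graph are locally close to a one-parameter family.
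\end{abstract}

\section{Introduction}

Baker and Norine \cite{bn} showed that a finite connected multigraph has a theory of divisors, complete with a Riemann--Roch theorem in which the genus is $g=|E|-|V|+1$. Brill--Noether theory asks which degrees and ranks of divisors must occur. Its central open problem for graphs is the following.

\begin{conjecture}[Brill--Noether existence, \cite{baker}]\label{conj}
If $r,d\geq0$ and $(r+1)(g-d+r)\leq g$, then every graph of genus $g$ has a divisor of degree $d$ and rank at least $r$.
\end{conjecture}

The case $r=1$ is the gonality conjecture, which Aidun and Morrison proved for Cartesian products \cite{am}. Conjecture \ref{conj} is known for $g\leq5$ \cite{ar}. Baker deduced from the theory of curves that it holds after a suitable uniform subdivision of the graph, and Christ and Ma bounded the subdivision needed \cite{cm}. However, subdividing can create new special divisors \cite{dsw}, so these results do not descend to the original graph.

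In the half-canonical degree $d=g-1$, the conjecture asks for rank $\lfloor\sqrt g\rfloor-1$, while Riemann--Roch gives no nontrivial bound. Manjunath studied this case for dense graphs in \cite{man1}. In \cite{man2} he obtained rank of order $\sqrt g$ for spectral expanders of fixed even valence, and for almost-Ramanujan and random regular graphs of fixed valence at least five.

At the cost of a polylogarithmic factor, we remove all assumptions on the combinatorial type of the graph, and we allow arbitrarily long edges. Pendant trees do not affect ranks, so let $G$ be a graph of genus $g\geq2$ with no leaves. Then $G$ is obtained from a multigraph of minimum valence at least three (possibly with loops) by replacing each edge with a path. We define the \emph{spread} $\Lambda(G)$ to be the average length of these paths divided by the length of the shortest one.

\begin{theorem}\label{thm:main}
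There is an absolute constant $c>0$ such that every leafless graph $G$ of genus $g\geq2$ has a divisor of degree $g-1$ and rank at least
\[k(G)=\left\lfloor\frac{c\sqrt g}{\Lambda(G)^6\log^9g}\right\rfloor.\]
\end{theorem}

Adding or removing chips gives the following.

\begin{corollary}
Conjecture \ref{conj} holds for $G$ whenever $r+1$ and $g-d+r$ are both at most $k(G)+1$.
\end{corollary}

Thus the rank is $g^{1/2-o(1)}$ whenever $\Lambda(G)=g^{o(1)}$. This covers all graphs with $g^{1+o(1)}$ vertices. It also covers, for every combinatorial type and every $N$, all choices of edge lengths in $[N,2N]$. Such graphs can be Brill--Noether general. For instance, a chain of $g$ cycles, each made of two paths of lengths $g$ and $g+1$, has bounded spread, and by \cite{cdpr} none of its divisors of degree $g-1$ has rank above $\sqrt g-1$. So the exponent $1/2$ cannot be improved.

The main ingredient is a statement about electrical networks. Let $H$ be a graph with conductances $c_e\in[1,2]$. Write
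\[\Delta h(v)=\sum_{e=uv}c_e\bigl(h(v)-h(u)\bigr),\qquad \vol(v)=\sum_{e\ni v}c_e,\]
and let $\pi$ be the probability measure on vertices proportional to $\vol$.

\begin{proposition}\label{prop:line}
Let $H$ have $m$ edges and genus at least $2$, and let $0<\phi<1$. There are a partition of $V(H)$ and functions $a\colon V(H)\to\R$ and $\varepsilon\colon V(H)\to\R_{\geq0}$ such that
\begin{enumerate}[(i)]
\item at most $\phi m$ edges join different parts;
\item $\sum_v\vol(v)\varepsilon(v)=O(\phi^{-2}\sqrt m\log m)$;
\item for every part $Q$ and every $h$ with $|\Delta h|\leq\pi$, there are $s,s'\in\R$ with $|h-sa-s'|\leq\varepsilon$ on $Q$.
\end{enumerate}
\end{proposition}

Here is how we use it. If a divisor has rank less than $k$, this is certified by an acyclic flow. Up to a rounding error, the flow is determined by $k$ sources and $k$ sinks. By Proposition \ref{prop:line}, its behavior on a typical part is governed by a single number. We place chips on each part so as to forbid a randomly chosen interval of values of this number. Each choice of sources and sinks is then forbidden by roughly $g/k$ parts on average, while there are only $e^{O(k\log m)}$ choices. These two quantities balance when $k$ is near $\sqrt g$.

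We do not settle Conjecture \ref{conj}. Our bound loses logarithmic factors, concerns only degrees near $g-1$, and deteriorates as the spread grows.

\begin{question}\label{question}
Does every graph of genus $g$, whatever its spread, have a divisor of degree $g-1$ and rank $g^{1/2-o(1)}$?
\end{question}

Section \ref{sec:background} sets up notation and describes the certificates. Section \ref{sec:expander} treats graphs that contain a large expander. Proposition \ref{prop:line} is proved in Section \ref{sec:line}, and Theorem \ref{thm:main} in Section \ref{sec:main}.

\section{Background and a certificate for low rank}\label{sec:background}

Graphs are finite and connected. They may have multiple edges, but they have no loops unless we say so. Constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

A \emph{divisor} on a graph $G$ is an integer-valued function on its vertices, and its \emph{degree} is the sum of its values. It is \emph{effective} if it is nonnegative. Two divisors are \emph{equivalent} if their difference has the form $v\mapsto\sum_{e=uv}(f(v)-f(u))$ for an integer-valued $f$. The \emph{rank} $r(D)$ is the largest $k$ such that $D-E$ is equivalent to an effective divisor for every effective $E$ of degree $k$, and is $-1$ if there is no such $k\geq0$. Let $K(v)=\val(v)-2$. We use four standard facts.

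\begin{itemize}
\item The Riemann--Roch theorem: $r(D)-r(K-D)=\deg D-g+1$ \cite{bn}.
\item A divisor of degree $g-1$ and rank $-1$ is equivalent to $v\mapsto\#\{e=uv:u<v\}-1$ for some total order $<$ on the vertices \cite[\S3]{bn}.
\item Contracting bridges does not change the rank of any divisor \cite{bn2}.
\item If $G$ is a subdivision of a loopless graph $H$, then in the definition of $r(D)$ it suffices to use divisors $E$ supported on $V(H)$ \cite{hkn,luo}.
\end{itemize}

We now fix the setting for the rest of the paper. Let $H$ be a graph with vertex set $V$, genus $g\geq2$ and $m$ edges, so that $|V|\leq m$ and $m\geq3$. Let $G$ be obtained by replacing each edge $e$ with a path of length $\ell_e$, where $\max_e\ell_e\leq2\min_e\ell_e$. Give $e$ the conductance $c_e=(\max_{e'}\ell_{e'})/\ell_e\in[1,2]$.

A \emph{flow} $\omega$ assigns a real number to each oriented edge of $H$, changing sign when the orientation is reversed. We write $\partial\omega(v)$ for the net flow into $v$. The \emph{gradient} $\nabla h$ of a function $h\colon V\to\R$ is the flow with value $c_e(h(v)-h(u))$ on an edge $e$ from $u$ to $v$. Thus $\Delta=\partial\nabla$. Put $\kappa(v)=\val(v)/2-1$ for $v\in V$.

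For $Q\subseteq V$, the symbols $\partial_Q$, $\Delta_Q$ and $\kappa_Q$ denote the same objects computed in the induced subgraph $H[Q]$. The sum of $\kappa$ is $g-1$. Likewise, if $H[Q]$ is connected of genus $\gamma$, then the sum of $\kappa_Q$ is $\gamma-1$.

\begin{lemma}\label{lem:certificate}
Let $D$ be a divisor on $G$ of degree $g-1$, supported on $V$, with $r(D)<k$. Then there are effective divisors $E$ and $F$ of degree $k$ supported on $V$, and a flow $\psi$ on $H$, such that
\begin{enumerate}[(a)]
\item $D-E+F=\kappa+\partial\psi$;
\item in some ordering of $V$, we have $\psi\geq\frac12$ on every edge oriented from its earlier end to its later end;
\item $|\psi-\nabla f|\leq\frac12$ on every edge, for some $f\colon V\to\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an effective $E$ of degree $k$ on $V$ with $r(D-E)=-1$. By Riemann--Roch we have $r(K-D+E)=k-1$. So there is an effective $F$ of degree $k$ on $V$ with $r(K-D+E-F)=-1$. Riemann--Roch now gives $r(D-E+F)=-1$. Hence there are an order $<$ and an integer-valued function $f_0$ on $V(G)$ with
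\[(D-E+F)(v)=\#\{e=uv:u<v\}-1+\sum_{e=uv}\bigl(f_0(v)-f_0(u)\bigr).\]

On an edge of $G$ from $u$ to $v$, let $\psi=f_0(v)-f_0(u)\pm\frac12$, with the plus sign exactly when $u<v$. The right side above is then $\val(v)/2-1$ plus the net flow into $v$. The left side vanishes off $V$, so $\psi$ is constant along each subdivided edge. It therefore defines a flow on $H$ satisfying (a).

For (b), order the vertices by increasing $f_0$, breaking ties by $<$. For (c), average the definition of $\psi$ along each subdivided edge and take $f=f_0/\max_e\ell_e$.
\end{proof}

We next control the rounding error in (c). Let $\tau(e,e')$ be the absolute value of the current through $e$ when a unit current is sent through the network between the ends of $e'$. Put
\[\nu_e=1+\sum_{e'}\tau(e,e').\]

\begin{theorem}[Schild, Rao and Srivastava \cite{srs}]
In any network with $n$ vertices and positive conductances, the symmetric matrix with entries $\sqrt{c_{e'}/c_e}\;\tau(e,e')$ has spectral norm $O(\log^2n)$.
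\end{theorem}

Parallel edges are permitted here, since merging them leaves this norm unchanged. Our conductances lie in $[1,2]$, so we obtain
\begin{equation}\label{eq:srs}
\sum_e\nu_e^2=O(m\log^4m).
\end{equation}

\begin{lemma}\label{lem:noise}
Suppose that a flow $\omega$ is within $1$ of a gradient on every edge, and that $\Delta h=\partial\omega$. Then $|\omega-\nabla h|\leq\nu_e$ on every edge $e$.
\end{lemma}

\begin{proof}
Write $\omega=\nabla f+\theta$ with $|\theta|\leq1$. Then $\Delta(h-f)=\partial\theta$, so by superposition $|\nabla(h-f)|\leq\sum_{e'}\tau(e,e')$ on $e$. Finally, $\omega-\nabla h=\theta-\nabla(h-f)$.
\end{proof}

Our last preliminary spreads out a set of point charges while changing the potential only on a small set. This is partial balayage, known on graphs as the divisible sandpile \cite{lp}. We use it in the way that the Calder\'on--Zygmund decomposition is used in harmonic analysis.

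\begin{lemma}\label{lem:balayage}
Let $E$ be an effective divisor on $V$ of degree $k$, and let $\lambda>k$. There is a function $w_E\geq0$ on $V$ such that
\begin{enumerate}[(a)]
\item $0\leq E-\Delta w_E\leq\lambda\pi$;
\item $\pi(\{w_E>0\})\leq k/\lambda$;
\item for every $\sigma>0$, the function $\bar w=\min\{w_E,\sigma\}$ satisfies $\sum_{e=uv}(\bar w(u)-\bar w(v))^2\leq k\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Minimize $\frac12\langle w,\Delta w\rangle+\langle\lambda\pi-E,w\rangle$ over $w\geq0$. A minimizer $w_E$ exists because $\lambda>k$. It satisfies $E-\Delta w_E\leq\lambda\pi$, with equality where $w_E>0$. Where $w_E=0$ we have $\Delta w_E\leq0$. This proves (a). It also proves (b), since $E-\Delta w_E$ has sum $k$. The sum in (c) is at most $\langle\bar w,\Delta w_E\rangle\leq\langle\bar w,E\rangle\leq k\sigma$.
\end{proof}

\section{Graphs containing a large expander}\label{sec:expander}

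The \emph{total valence} of a set of vertices is the sum of their valences. For $0<\alpha\leq1$, a connected graph is an \emph{$\alpha$-expander} if the following holds: whenever a vertex set $S$ has total valence $x$ at most half that of the whole graph, at least $\alpha x$ edges leave $S$. A single vertex counts as an expander. The total valence of a ball grows by a factor $1+\alpha$ at each step until it passes one half of the whole. Hence an $\alpha$-expander with at most $m$ edges has diameter $O(\alpha^{-1}\log m)$.

A large expander inside $H$ already forces a divisor of high rank. We use the connection between rank and orientations developed by Backman \cite{backman}, together with the balanced orientations that come from nowhere-zero flows \cite{jaeger}.

\begin{proposition}\label{prop:wide}
Suppose that $H$ is bridgeless and has a subgraph $X$ that is an $\alpha$-expander of total valence $M>48k/\alpha$. Then $G$ has a divisor of degree $g-1$, supported on $V$, of rank at least $k$.
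\end{proposition}

\begin{proof}
We first find a bridgeless subgraph $B$ of $H$ such that every ordering of $V$ has an initial segment with at least $\alpha M/8$ edges of $B$ on its boundary.

Measure valences in $X$. The $2$-edge-connected components of $X$ form a tree. Let $C$ be a centroid of this tree, so that each component of $X-C$ has total valence at most $M/2$. Each such component is attached to $C$ by one edge, and so has total valence at most $1/\alpha$. Let the weight of $v\in C$ be the total valence of $v$ and the components attached to $v$. This weight is at most $2\val(v)/\alpha$, and the weights sum to $M$.

\begin{itemize}
\item Suppose that some $v$ has weight greater than $M/2$. Then $\val(v)>\alpha M/4$, and we take $B=H$. At least half of the edges at $v$ lie on the boundary of the initial segment ending just before $v$, or at least half lie on the boundary of the one ending at $v$.
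\item Otherwise take $B=C$. Some initial segment has weight between $M/4$ and $3M/4$. Apply expansion to its vertices in $C$ together with their attached components. This shows that at least $\alpha M/4$ edges of $C$ lie on its boundary.
\end{itemize}

By Seymour's theorem \cite{seymour}, the bridgeless graph $B$ has an orientation carrying a circulation with values in $\{1,\dots,5\}$. In this orientation, at least one sixth of the edges of any cut of $B$ point in each direction. Extend the orientation to $H$, and let $\chi$ be the flow equal to $\frac12$ along it. Then $D=\kappa+\partial\chi$ is the indegree minus one, so it is a divisor of degree $g-1$.

Suppose that $r(D)<k$, and take $E$, $F$, $\psi$ and the ordering from Lemma \ref{lem:certificate}. Some initial segment $U$ has at least $\alpha M/48>k$ edges pointing into it. The flow $\psi-\chi$ out of $U$ is at least $1$ on each of these edges, and is nonnegative on the other boundary edges. But $\partial(\psi-\chi)=F-E$, so the total flow out of $U$ is at most $k$. This is a contradiction.
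\end{proof}

We will also need to know that little current passes through an expander of any size. The level set argument below is of the kind used to analyze electrical routing; see \cite{fkps}.

\begin{lemma}\label{lem:flux}
If $H[Q]$ is an $\alpha$-expander and $h\colon V\to\R$ satisfies $\sum_v|\Delta h(v)|\leq\lambda$, then
\[\sum_{v\in Q}|\Delta_Qh(v)|\leq16\lambda\alpha^{-1}\log m.\]
\end{lemma}

\begin{proof}
Extend $h$ linearly along edges, and put $d_e=|h(u)-h(v)|$ for $e=uv$. Let $s$ be a real number that is not the value of $h$ at a vertex. Summing $\Delta h$ over $\{h>s\}$ shows that the edges of $H$ crossing level $s$ satisfy $\sum d_e\leq\lambda$.

Let $N(s)$ be the number of these edges that lie in $H[Q]$. Let $x(s)\in[0,m]$ be the sum, over all edges of $H[Q]$, of the fraction of the edge on which $h>s$. Then $x$ is nonincreasing, and by Cauchy--Schwarz
\[-x'(s)=\sum_{\substack{e\in H[Q]\\ e\text{ crosses }s}}\frac1{d_e}\geq\frac{N(s)^2}{\lambda}.\]

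Let $s_0$ be a median of $h$ on $Q$, weighted by valence in $H[Q]$. For $s>s_0$, expansion gives $N(s)\geq\alpha x(s)$. Since $N(s)$ is an integer, we get $N(s)\leq-\lambda x'(s)/\max\{1,\alpha x(s)\}$. Therefore
\[\int_{s_0}^\infty N(s)\,ds\leq\lambda\alpha^{-1}(1+\log m).\]
The same bound holds below $s_0$. So $\sum_{e\in H[Q]}d_e=\int N(s)\,ds\leq4\lambda\alpha^{-1}\log m$. Each edge has two ends and conductance at most $2$, and the lemma follows.
\end{proof}

\section{Potentials are locally one-dimensional}\label{sec:line}

Two potentials map a network onto a balanced complex in the plane, that is, a tropical curve with real weights. The next lemma bounds the total multiplicity of the vertices of this curve by the area of its Newton polygon. It is a form of the tropical B\'ezout theorem \cite{rst}, and is closely related to Serre's inequality for divergence-free tensors \cite{serre}. The proof uses the classical Airy stress function.

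\begin{lemma}\label{lem:bezout}
Let $b\colon V\times V\to\R_{\geq0}$ be symmetric, and let $u\colon V\to\R^2$. Put $v_{xy}=b(x,y)(u(y)-u(x))$ and $n_x=-\sum_yv_{xy}$. Then
\[\sum_{x,y,z}|\det(v_{xy},v_{xz})|\leq\Bigl(\sum_x|n_x|\Bigr)^2.\]
\end{lemma}

\begin{proof}
For each pair $\{x,y\}$, draw the segment from $u(x)$ to $u(y)$ with weight $|v_{xy}|$. For each $x$, draw the ray from $u(x)$ in direction $n_x$ with weight $|n_x|$. On a segment or ray with weight $w$ and unit tangent $t$, consider $w\,tt^{T}$ times length measure. Let $A$ be the sum of these matrix-valued measures.

Then $A$ is positive semidefinite, and it is divergence-free because $n_x+\sum_yv_{xy}=0$ for each $x$. Its cofactor matrix is therefore the Hessian of a convex function $\Psi$ on $\R^2$. This function is piecewise linear. Across each segment or ray, its gradient jumps by the weight times the unit normal.

Let $P_x$ be the convex polygon, possibly degenerate, whose sides are the vectors $v_{xy}$ and $n_x$ turned through a right angle. The subdifferential of $\Psi$ at a point $p$ is a polygon whose sides are the turned weighted directions of all the segments and rays leaving $p$. Up to translation, it is thus the Minkowski sum of the $P_x$ with $u(x)=p$ and some line segments. So its area is at least the sum of the areas of these $P_x$.

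The subdifferentials at distinct points have disjoint interiors, and they all lie in the convex hull $P$ of the slopes of $\Psi$. Every vertex of $P$ occurs as a slope on a sufficiently large circle. Along this circle the slope traces a closed polygonal path of length $\sum_x|n_x|$. The isoperimetric inequality now gives
\[\sum_x\area(P_x)\leq\area(P)\leq\frac1{4\pi}\Bigl(\sum_x|n_x|\Bigr)^2.\]

Finally, $P_x-P_x$ is the zonotope generated by the sides of $P_x$. Its area is therefore at least $\frac12\sum_{y,z}|\det(v_{xy},v_{xz})|$. By the Rogers--Shephard inequality \cite{rs}, its area is at most $6\area(P_x)$. Since $12<4\pi$, the lemma follows.
\end{proof}

We apply this lemma to many steps of the random walk at once, so that it controls whole neighborhoods of vertices.

\begin{proof}[Proof of Proposition \ref{prop:line}]
Let $W=I-\frac12\vol^{-1}\Delta$ be the transition matrix of the lazy random walk on $H$. It is reversible with respect to $\pi$. Put $T=\lceil288\phi^{-2}\log m\rceil$.

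\medskip\noindent\textbf{Step 1: choosing a time.} We use a standard entropy argument, as in \cite{bdky}. Let $S_t$ be the $\pi$-average over $y$ of the entropy of $W^t(y,\cdot)$. If $y\sim\pi$ and $y'\sim W(y,\cdot)$, then $S_{t+1}-S_t$ is the expected relative entropy of $W^t(y',\cdot)$ with respect to $W^{t+1}(y,\cdot)$. Since $0\leq S_t\leq\log m$, some $t<T$ has $S_{t+1}-S_t\leq\phi^2/288$. Fix this $t$. Pinsker's inequality gives
\[\mathbb{E}\,\|W^t(y',\cdot)-W^{t+1}(y,\cdot)\|_1\leq\phi/12.\]
With probability $\frac12$ we have $y'=y$. Otherwise $yy'$ is a random edge, and each edge has conditional probability at least $1/(2m)$. By the triangle inequality,
\begin{equation}\label{eq:tv}
\sum_{e=yy'}\|W^t(y,\cdot)-W^t(y',\cdot)\|_1\leq\phi m/3.
\end{equation}

\medskip\noindent\textbf{Step 2: a line at each vertex.} For $p\in V$, choose $g_p$ with $\Delta g_p=\delta_p-\pi$. Define $A_{xy}\in L^1(\pi)$ by
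\[A_{xy}(p)=g_p(y)-g_p(x).\]
Norms and distances in this step and the next are those of $L^1(\pi)$.

We have $I-W^t=\sum_{j<t}W^j(I-W)$, and $W$ is a contraction on $L^1(\pi)$. Hence $\sum_x\vol(x)|(I-W^t)g_p(x)|\leq t$. Apply Lemma \ref{lem:bezout} with $b(x,y)=\vol(x)W^t(x,y)$ and $u=(g_p,g_{p'})$. It gives
\begin{equation}\label{eq:bezout}
\sum_x\vol(x)^2\sum_{y,z}W^t(x,y)W^t(x,z)\,\bigl|A_{xy}(p)A_{xz}(p')-A_{xy}(p')A_{xz}(p)\bigr|\leq4t^2.
\end{equation}
For fixed $p$, the average of the absolute value over $p'\sim\pi$ is at least $|A_{xy}(p)|\dist(A_{xz},\R A_{xy})$. So its average over both $p$ and $p'$ is at least $\|A_{xy}\|\dist(A_{xz},\R A_{xy})$.

For each $x$, choose $U_x$ among the vectors $A_{xy}$ so as to minimize
\[\beta_x=\sum_zW^t(x,z)\dist(A_{xz},\R U_x).\]
Clearly $\beta_x\leq\sum_yW^t(x,y)\|A_{xy}\|$. Averaging \eqref{eq:bezout} over $p$ and $p'$ therefore yields $\sum_x\vol(x)^2\beta_x^2\leq4t^2$. By Cauchy--Schwarz,
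\begin{equation}\label{eq:beta}
\sum_x\vol(x)\beta_x\leq2T\sqrt m.
\end{equation}

\medskip\noindent\textbf{Step 3: the partition.} We use the rounding scheme of Kleinberg and Tardos \cite{kt}. Let $(x_i,\theta_i)$, for $i\geq1$, be independent and uniform in $V\times[0,1]$. Label each vertex $y$ by the first $x_i$ with $\theta_i\leq W^t(y,x_i)$. The label of $y$ has distribution $W^t(y,\cdot)$. The labels of $y$ and $y'$ differ with probability at most the corresponding term of \eqref{eq:tv}.

Partition $V$ by label. If $y$ has label $x$, let $\varepsilon(y)=\dist(A_{xy},\R U_x)$, and choose $a(y)$ with $\|A_{xy}-a(y)U_x\|=\varepsilon(y)$.

By \eqref{eq:tv}, the expected number of edges between parts is at most $\phi m/3$. By reversibility, the expectation of $\sum_y\vol(y)\varepsilon(y)$ is the left side of \eqref{eq:beta}. Markov's inequality gives an outcome in which each of these quantities is at most three times its expectation. This proves (i) and (ii).

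For (iii), let $\xi=\Delta h/\pi$, so that $|\xi|\leq1$. Up to an additive constant, $h=\sum_p\pi(p)\xi(p)g_p$. If $y$ has label $x$, then $h(y)-h(x)=\sum_p\pi(p)\xi(p)A_{xy}(p)$. This is within $\varepsilon(y)$ of $s\,a(y)$, where $s=\sum_p\pi(p)\xi(p)U_x(p)$ does not depend on $y$.
\end{proof}

\section{Divisors of high rank in the half-canonical degree}\label{sec:main}

We keep $H$ and $G$ as in Section \ref{sec:background}, and write $\mu=m/g$ and $L=\log m$.

\begin{theorem}\label{thm:technical}
There is an absolute constant $c_1>0$ such that $G$ has a divisor of degree $g-1$, supported on $V$, of rank at least $k=\lfloor c_1\sqrt g/(\mu^6L^9)\rfloor$.
\end{theorem}

\begin{proof}
We may assume that $k\geq1$. Contracting bridges can only decrease $m$, so we may also assume that $H$ is bridgeless. By \eqref{eq:srs} and Cauchy--Schwarz, there is an absolute constant $c_0\in(0,1)$ such that, with $\phi=c_0/(\mu^2L^4)$, every set of at most $2\phi m$ edges satisfies $\sum\nu_e\leq g/200$. Put
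\[\alpha=\frac{\phi}{2\log_2(2m)},\qquad\lambda=32\mu k,\qquad\sigma=\frac1{800\mu}.\]
Note that $\alpha^{-1}=O(\mu^2L^5)$. We will take $c_1$ sufficiently small in terms of $c_0$.

\medskip\noindent\textbf{Step 1: the pieces.} Take the partition and the functions $a$ and $\varepsilon$ from Proposition \ref{prop:line}. We refine the partition by the usual expander decomposition \cite{kvv}. Split any disconnected part into its components. Whenever a part contains a set that violates $\alpha$-expansion, split off that set, and charge $\alpha$ to each edge-end counted in its total valence. Each time an edge-end is charged, the total valence of its part at least halves. So we cut at most $2m\alpha\log_2(2m)=\phi m$ further edges.

Call the resulting parts \emph{pieces}. Each piece $Q$ induces an $\alpha$-expander, and Proposition \ref{prop:line}(iii) still holds on it. Let $\gamma_Q$ be the genus of $H[Q]$. If some $H[Q]$ has total valence greater than $48k/\alpha$, we are done by Proposition \ref{prop:wide}. So we may assume that
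\begin{equation}\label{eq:small}
\gamma_Q\leq24k/\alpha\quad\text{for every piece }Q.
\end{equation}

Call an edge \emph{external} if it joins two different pieces. Let $\ext(v)$ be the set of external edges at $v$, and call $v$ a \emph{terminal} if $\ext(v)$ is nonempty. The sum of $\nu_e$ over the external edges is at most $g/200$. In particular there are at most $g/200$ such edges, and so $\sum_Q\gamma_Q\geq199g/200$.

For $v\in Q$, define
\[q(v)=\lambda\sum_{e=uv\in H[Q]}c_e\bigl(\varepsilon(u)+\varepsilon(v)\bigr),\qquad b(v)=2q(v)+2\sigma\vol(v)+\sum_{e\in\ext(v)}\nu_e.\]
The number $b(v)$ will absorb all errors at $v$. Put
\[\cost(Q)=\sum_{v\in Q}\bigl(b(v)+\lambda\pi(v)+|\ext(v)|\bigr).\]
Summing over the pieces gives
\[\sum_Q\cost(Q)\leq4\lambda\sum_v\vol(v)\varepsilon(v)+\lambda+8\sigma m+\frac{g}{50}.\]
By Proposition \ref{prop:line}(ii), the first two terms together are $O(k\mu^{11/2}L^9\sqrt g)$. For small $c_1$ this is at most $g/100$, and then the total cost is at most $g/25$.

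Call $Q$ \emph{good} if $\gamma_Q\geq1$ and $\cost(Q)\leq\gamma_Q/4$. The other pieces have total genus at most $4g/25$. So the good pieces have total genus at least $3g/4$.

\medskip\noindent\textbf{Step 2: few types of potential on a good piece.} Let $\mathcal{F}$ be the set of functions $h\colon V\to\R$ with $|\Delta h|\leq\lambda\pi$. Fix a good piece $Q$. Let $z=\Delta_Qa$ and $Z=\sum_{v\in Q}|z(v)|$. By Proposition \ref{prop:line}(iii), for each $h\in\mathcal{F}$ we can choose a real number $s(h)$ with
\[|\Delta_Qh-s(h)z|\leq q\quad\text{on }Q.\]
Since $\sum_{v\in Q}q(v)\leq\gamma_Q$, Lemma \ref{lem:flux} and \eqref{eq:small} give $|s(h)|Z=O(\lambda L/\alpha)$.

Define the \emph{$Q$-type} of $h$ to be the integer $\lfloor4s(h)Z/\gamma_Q\rfloor$. Using \eqref{eq:small} again, the number $J_Q$ of types that occur satisfies
\begin{equation}\label{eq:types}
J_Q=O\left(\frac{\lambda L}{\alpha\gamma_Q}\right).
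\end{equation}
Let $y(v)=\gamma_Q|z(v)|/(4Z)$, or $y=0$ if $Z=0$. Then $\sum_{v\in Q}y(v)\leq\gamma_Q/4$. If $h,h'\in\mathcal{F}$ have the same $Q$-type, then
\begin{equation}\label{eq:same}
|\Delta_Qh-\Delta_Qh'|\leq2q+y\quad\text{on }Q.
\end{equation}

\medskip\noindent\textbf{Step 3: guessing the types.} Let $E$ and $F$ be effective divisors of degree $k$ on $V$. Choose $h_{E,F}$ with $\Delta h_{E,F}=F-E$. With $w_E$ and $w_F$ from Lemma \ref{lem:balayage}, put
\[h^*_{E,F}=h_{E,F}+w_E-w_F.\]
By part (a) of that lemma, $h^*_{E,F}\in\mathcal{F}$.

Call a piece \emph{quiet} for $(E,F)$ if it contains no point of $E$, and both $w_E$ and $w_F$ are at most $\sigma$ on it. A piece that is not quiet is of one of three kinds.
\begin{itemize}
\item It lies inside $\{w_E>0\}$ or inside $\{w_F>0\}$. The union of these two sets has volume at most $4m\cdot2k/\lambda=g/4$. So such pieces have total genus at most $g/8$.
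\item It contains a point of $E$. There are at most $k$ such pieces.
\item One of $w_E$ and $w_F$ vanishes somewhere on it and exceeds $\sigma$ somewhere else on it. The piece has diameter $O(L/\alpha)$, so it contributes $\Omega(\sigma^2\alpha/L)$ to the sum in Lemma \ref{lem:balayage}(c). There are therefore $O(kL/(\alpha\sigma))$ such pieces.
\end{itemize}
By \eqref{eq:small}, the pieces of the last two kinds have total genus $O(k^2\mu^5L^{11})$. This is at most $g/8$ for small $c_1$. Hence the good pieces that are quiet for $(E,F)$ have total genus at least $g/2$. Summing \eqref{eq:types} over these pieces gives
\[\sum_Q\frac1{J_Q}=\Omega\left(\frac{g\alpha}{\lambda L}\right)=\Omega\left(\frac{g}{k\mu^3L^6}\right),\]
which exceeds $2kL$ for small $c_1$.

Now choose one of the $J_Q$ types uniformly at random for each good piece $Q$, independently. Let $h_Q\in\mathcal{F}$ be a function of the chosen type. Fix $(E,F)$. The probability that no quiet good piece $Q$ has chosen the $Q$-type of $h^*_{E,F}$ is at most $\exp(-\sum_Q1/J_Q)<m^{-2k}$. There are at most $m^{2k}$ pairs $(E,F)$. So we may fix the functions $h_Q$ to have the following property.
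\begin{quote}
$(*)$ For every pair $(E,F)$, there is a good piece $Q$, quiet for $(E,F)$, such that $h_Q$ and $h^*_{E,F}$ have the same $Q$-type.
\end{quote}

\medskip\noindent\textbf{Step 4: the divisor.} We first define a divisor $T_Q$ of degree $\gamma_Q-1$ on each piece $Q$. If $Q$ is not good, take any such divisor. If $Q$ is good, start by placing
\[\lceil b(v)+y(v)-\Delta_Qh_Q(v)\rceil\]
chips on each terminal $v$, and none elsewhere. These numbers may be negative.

The function $\Delta_Qh_Q$ sums to zero on $Q$, and it equals $\Delta h_Q$ away from the terminals. So the sum of $-\Delta_Qh_Q$ over the terminals is at most $\lambda\pi(Q)$. The number of chips placed is therefore an integer that is at most $\cost(Q)+\gamma_Q/4<\gamma_Q$. Add chips anywhere on $Q$ to reach degree $\gamma_Q-1$, and call the result $T_Q$.

Since $T_Q-\kappa_Q$ sums to zero, there is a function $h_0$ on $V$ with $\Delta_Qh_0=T_Q-\kappa_Q$ on every piece. Let $\psi_0$ be the flow obtained from $\nabla h_0$ by rounding its value on each external edge to a nearest element of $\mathbb{Z}+\frac12$. Define
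\[D=\kappa+\partial\psi_0.\]
For $v\in Q$ we have $D(v)=T_Q(v)+\sum_{e\in\ext(v)}(\frac12+\psi_0(e))$, where each $e$ is oriented towards $v$. This is an integer. So $D$ is a divisor of degree $g-1$ supported on $V$.

\medskip\noindent\textbf{Step 5: the rank.} Suppose for a contradiction that $r(D)<k$. Take $E$, $F$ and $\psi$ from Lemma \ref{lem:certificate}, and take $Q$ from $(*)$. Let $\omega=\psi-\psi_0$. Then $\partial\omega=F-E$, and $\omega$ is within $1$ of a gradient. On $Q$ we have
\[\kappa_Q+\partial_Q\psi=T_Q+\partial_Q\omega.\]
We claim that the right side is nonnegative at every $v\in Q$.

If $v$ is not a terminal, then $T_Q(v)\geq0$. Also $\partial_Q\omega(v)=F(v)-E(v)\geq0$, because $Q$ is quiet.

Suppose that $v$ is a terminal. The flows $\omega$ and $\nabla h_{E,F}$ have the same net inflow at $v$. By Lemma \ref{lem:noise} they differ by at most $\nu_e$ on each external edge $e$. Using this fact, then the bounds $0\leq w_E,w_F\leq\sigma$ on $Q$, and then \eqref{eq:same}, we find
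\begin{align*}
\partial_Q\omega(v)&\geq\Delta_Qh_{E,F}(v)-\sum_{e\in\ext(v)}\nu_e\\
&\geq\Delta_Qh^*_{E,F}(v)-2\sigma\vol(v)-\sum_{e\in\ext(v)}\nu_e\\
&\geq\Delta_Qh_Q(v)-y(v)-b(v)\;\geq\;-T_Q(v).
\end{align*}
This proves the claim.

Now let $v$ be the first vertex of $Q$ in the ordering from Lemma \ref{lem:certificate}(b). The flow $\psi$ sends at least $\frac12$ out of $v$ along every edge of $H[Q]$ at $v$. Hence $\kappa_Q(v)+\partial_Q\psi(v)\leq-1$, contradicting the claim. We conclude that $r(D)\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The graph $G$ is made of at most $3g-3$ paths joining its vertices of valence at least three. Let $\ell_0$ be the shortest of their lengths, and put $\ell=\max\{1,\lfloor\ell_0/2\rfloor\}\geq\ell_0/3$. Cut each path of length $n$ into $\lfloor n/\ell\rfloor$ subpaths, with lengths between $\ell$ and $2\ell$. A closed path has length at least $2\ell$, so it is cut into at least two subpaths.

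This exhibits $G$ as a subdivision of a loopless graph $H$ as in Section \ref{sec:background}, with $m\leq9\Lambda(G)g$. If $\Lambda(G)>g$, then $k(G)=0$ for small $c$, and any effective divisor of degree $g-1$ will do. Otherwise $\log m=O(\log g)$, and the result follows from Theorem \ref{thm:technical}.
\end{proof}

We end by indicating the main obstacle to Question \ref{question}. If many long edges are attached to a path of very short edges, then the rounding errors on the long edges can add up along the path, and \eqref{eq:srs} can fail by a power of $m$. The currents in a piece are then no longer determined by $E$ and $F$ to the accuracy that our construction needs.

\begin{thebibliography}{BDKY15}

\bibitem[AM20]{am}
I.~Aidun and R.~Morrison.
\newblock On the gonality of Cartesian products of graphs.
\newblock {\em Electron. J. Combin.}, 27(4):\#P4.52, 2020.

\bibitem[AR18]{ar}
S.~Atanasov and D.~Ranganathan.
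\newblock A note on Brill--Noether existence for graphs of low genus.
\newblock {\em Michigan Math. J.}, 67(1):175--198, 2018.

\bibitem[Bac17]{backman}
S.~Backman.
\newblock Riemann--Roch theory for graph orientations.
\newblock {\em Adv. Math.}, 309:655--691, 2017.

\bibitem[Bak08]{baker}
M.~Baker.
\newblock Specialization of linear systems from curves to graphs.
\newblock {\em Algebra Number Theory}, 2(6):613--653, 2008.

\bibitem[BDKY15]{bdky}
I.~Benjamini, H.~Duminil-Copin, G.~Kozma, and A.~Yadin.
\newblock Disorder, entropy and harmonic functions.
\newblock {\em Ann. Probab.}, 43, 2015.

\bibitem[BN07]{bn}
M.~Baker and S.~Norine.
\newblock Riemann--Roch and Abel--Jacobi theory on a finite graph.
\newblock {\em Adv. Math.}, 215(2):766--788, 2007.

\bibitem[BN09]{bn2}
M.~Baker and S.~Norine.
\newblock Harmonic morphisms and hyperelliptic graphs.
\newblock {\em Int. Math. Res. Not. IMRN}, (15):2914--2955, 2009.

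\bibitem[CDPR12]{cdpr}
F.~Cools, J.~Draisma, S.~Payne, and E.~Robeva.
\newblock A tropical proof of the Brill--Noether theorem.
\newblock {\em Adv. Math.}, 230:759--776, 2012.

\bibitem[CM23]{cm}
K.~Christ and Q.~Ma.
\newblock Bounding the number of graph refinements for Brill--Noether existence.
\newblock arXiv:2304.07405, 2023.

\bibitem[DSW21]{dsw}
J.~van Dobben de Bruyn, H.~Smit, and M.~van der Wegen.
\newblock Discrete and metric divisorial gonality can be different.
\newblock arXiv:2106.12568, 2021.

\bibitem[FKPS24]{fkps}
C.~Florescu, R.~Kyng, M.~Probst Gutenberg, and S.~Sachdeva.
\newblock Optimal electrical oblivious routing on expanders.
\newblock In {\em Proceedings of ICALP}, 2024.

\bibitem[HKN13]{hkn}
J.~Hladk\'y, D.~Kr\'al', and S.~Norine.
\newblock Rank of divisors on tropical curves.
\newblock {\em J. Combin. Theory Ser. A}, 120:1521--1538, 2013.

\bibitem[Jae76]{jaeger}
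F.~Jaeger.
\newblock Balanced valuations and flows in multigraphs.
\newblock {\em Proc. Amer. Math. Soc.}, 55:237--242, 1976.

\bibitem[KT02]{kt}
J.~Kleinberg and \'E.~Tardos.
\newblock Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields.
\newblock {\em J. ACM}, 49:616--639, 2002.

\bibitem[KVV04]{kvv}
R.~Kannan, S.~Vempala, and A.~Vetta.
\newblock On clusterings: good, bad and spectral.
\newblock {\em J. ACM}, 51:497--515, 2004.

\bibitem[LP09]{lp}
L.~Levine and Y.~Peres.
\newblock Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile.
\newblock {\em Potential Anal.}, 30:1--27, 2009.

\bibitem[Luo11]{luo}
Y.~Luo.
\newblock Rank-determining sets of metric graphs.
\newblock {\em J. Combin. Theory Ser. A}, 118:1775--1793, 2011.

\bibitem[Man19]{man1}
M.~Manjunath.
\newblock Brill--Noether existence on graphs via $\mathbb{R}$-divisors, polytopes and lattices.
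\newblock arXiv:1911.11514, 2019.

\bibitem[Man26]{man2}
M.~Manjunath.
\newblock Asymptotic Brill--Noether existence at the half-canonical degree: energy pairing, Cheeger inequality and covering radii.
\newblock arXiv:2607.15213, 2026.

\bibitem[RS57]{rs}
C.~A. Rogers and G.~C. Shephard.
\newblock The difference body of a convex body.
\newblock {\em Arch. Math.}, 8:220--233, 1957.

\bibitem[RST05]{rst}
J.~Richter-Gebert, B.~Sturmfels, and T.~Theobald.
\newblock First steps in tropical geometry.
\newblock {\em Contemp. Math.}, 377:289--317, 2005.

\bibitem[Ser18]{serre}
D.~Serre.
\newblock Divergence-free positive symmetric tensors and fluid dynamics.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35, 2018.

\bibitem[Sey81]{seymour}
P.~D. Seymour.
\newblock Nowhere-zero 6-flows.
\newblock {\em J. Combin. Theory Ser. B}, 30:130--135, 1981.

\bibitem[SRS18]{srs}
A.~Schild, S.~Rao, and N.~Srivastava.
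\newblock Localization of electrical flows.
\newblock In {\em Proceedings of SODA}, 2018.

\end{thebibliography}

\end{document}
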